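\documentclass[11pt,letterpaper,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,geometry,microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}

\title{Non-commuting products via Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bowen's theorem that finitely colored amenable groups contain many monochromatic copies of $\{x,y,xy,yx\}$ and of its analogues in more variables. A recurrence lemma, proved by inclusion--exclusion and induction, yields sequences along which multiplying on the left by later terms does not change colors. One application of Ramsey's theorem for graphs then finishes the proof. The argument also controls more products than were previously known, with bounds independent of the group.
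\end{abstract}

\maketitle

\section{Introduction}

Two problems of Bergelson and McCutcheon ask how much of the theorems of Schur and Folkman survives when products may be taken in more than one order; see \cite{BM98} and \cite[Section 1]{Bow}. Following \cite{Bow}, call a group \textbf{sufficiently non-commutative} if its elements with finite conjugacy class form a subgroup of infinite index.

\begin{conj}\label{conj}
Every finite coloring of a sufficiently non-commutative group admits non-commuting $x,y$ such that $x,y,xy,yx$ have the same color.
\end{conj}

\begin{question}\label{all orders}
Does every such coloring admit, for each $k$, elements $x_1,\dots,x_k$ whose non-repeating products, taken in every order, are distinct and have the same color?
\end{question}

Bergelson and McCutcheon \cite{BM98,BM07} settled the amenable case of Conjecture \ref{conj} using an ergodic Roth theorem. For finite groups, Bergelson and Tao \cite{BT} treated the quasirandom case, and Sanders \cite{San} showed in general that a positive proportion of pairs $(x,y)$ give a monochromatic $\{x,y,xy,yx\}$. His proof goes through the corners theorem, and hence the triangle removal lemma. Bowen \cite{Bow} found the first proof that avoids density theorems of this kind, and extended the result to more variables.

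To state his theorem, write $x_I$ for the product of the $x_i$ with $i\in I$ in increasing order of index, with $x_\emptyset=1$. Write $[i,j]=\{i,\dots,j\}$, and $J<I$ if every element of $J$ is smaller than every element of $I$. The word `many' and the iterated measures $\mu_n$ are defined in Section \ref{sec:many}.

\begin{theorem}[{\cite[Theorem 1.3]{Bow}}]\label{bowen}
Let $\mu$ be a two-sided invariant finitely additive probability measure on an infinite group $G$, and let $G$ be finitely colored. For every $N$ there are many tuples $(x_0,\dots,x_N)$ for which all of the products
\[
x_{[i,j]}\quad\text{and}\quad x_Ix_{[0,j]}\qquad(0\le i\le j\le N,\ \ I\subseteq[j+1,N])
\]
have the same color. In particular, taking $N=1$,
\[
\mu\big(\{y:\mu(\{x: x,y,xy,yx\text{ have the same color}\})>0\}\big)>0.
\]
\end{theorem}

Our purpose is to give a much shorter proof. It leads naturally to the following stronger statement.

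\begin{theorem}\label{main}
For all $N$ and $r$ there is an $\ep>0$ with the following property. Let $\mu$ be a two-sided invariant finitely additive probability measure on a finite or infinite group $G$. Every $r$-coloring of $G$ has a color class $C$ for which the set of $(x_0,\dots,x_N)$ satisfying
\begin{equation}\label{pattern}
x_Ix_J\in C\quad\text{for all nonempty intervals }J\subseteq[0,N]\text{ and all }I\subseteq[0,N]\text{ with }J<I
\end{equation}
has $\mu_{N+1}$-measure at least $\ep$.
\end{theorem}

The products in Theorem \ref{bowen} are those in \eqref{pattern} with $I=\emptyset$ or $0\in J$, and a set of positive $\mu_{N+1}$-measure contains many tuples (Lemma \ref{many}). So Theorem \ref{main} implies Theorem \ref{bowen}. For finite groups and $N=1$ it recovers the result of Sanders.

The only outside result used to prove Theorem \ref{main} is Ramsey's theorem for graphs. If one uses the finite unions theorem instead, then $J$ need not be an interval (Section \ref{sec:more}). For $k=3$ this controls twelve of the fifteen products in Question \ref{all orders}, compared with ten in \cite{Bow}.

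\subsection{Techniques}

Bowen runs a color focusing argument in which each step size must match the color reached so far. Such step sizes come from `color switching trees', which are built from color classes that are rich in finite products. A second argument then reduces general colorings to `quasirandom' ones, where every color class of positive measure is rich.

We never try to match colors during the construction, and so we need neither the trees nor the reduction. We only build sequences $y_1,\dots,y_n$ for which $y_Iy_J$ has the same color as $y_J$ whenever $J<I$ (Proposition \ref{insensitive}). The textbook deduction of Schur's theorem from Ramsey's theorem \cite{GRS} then makes the products $y_J$ monochromatic along suitable intervals, and the out-of-order products follow automatically. For this to work, each new term must be a return time for all of the earlier terms at once. This looks like a multiple recurrence problem, but a weak form of recurrence is enough, and that form is easy to prove (Lemma \ref{recurrence}).

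Several ingredients are borrowed. Alternating between a return on the left and a pigeonhole on the right is the color focusing step of \cite[Claim 5.2]{Bow}. Iterating Poincar\'e recurrence to get a finite product set of return times is the Hilbert cube argument; see \cite[Proposition 2.5]{Ber}. Bowen uses it to prune his trees, and we use it in Lemma \ref{recurrence}. Lemma \ref{blocks} is a variant of \cite[Lemma 2.7]{Bow}. The plan of first making a coloring insensitive to certain changes is in the spirit of Shelah's proof of the Hales--Jewett theorem \cite{She}. To our knowledge Lemma \ref{recurrence} and Proposition \ref{insensitive} are new.

\subsection{AI disclosure}

This note, including its proofs, was produced by an AI system.

\section{Notation and preliminaries}

We put $[n]=[1,n]$. The relation $J<I$ holds vacuously when $I=\emptyset$.

\subsection{Amenability and recurrence}

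From now on $G$ is a group and $\mu$ is a finitely additive probability measure on all subsets of $G$ with $\mu(gA)=\mu(A)=\mu(Ag)$ for all $g$ and $A$. Bounded functions are integrated by uniform approximation with simple functions. This integral is linear, positive, and invariant under translation on either side.

We use Poincar\'e recurrence in the following standard form.

\begin{lemma}\label{poincare}
If $A\subseteq G$ satisfies $(k+1)\mu(A)\ge2$, then for any $g_1,\dots,g_k\in G$,
\[
\sum_{1\le s\le t\le k}\mu\big(A\cap g_{[s,t]}^{-1}A\big)\ge1.
\]
\end{lemma}

\begin{proof}
Let $A_t=g_1\cdots g_tA$ for $0\le t\le k$. By inclusion--exclusion,
\[
1\ge\mu(A_0\cup\dots\cup A_k)\ge(k+1)\mu(A)-\sum_{1\le s\le t\le k}\mu(A_{s-1}\cap A_t),
\]
and $A_{s-1}\cap A_t$ is a left translate of $g_{[s,t]}^{-1}A\cap A$.
\end{proof}

\subsection{`Many' tuples}\label{sec:many}

For $E\subseteq G^n$ define
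\[
\mu_n(E)=\int\cdots\int 1_E(y_1,\dots,y_n)\,d\mu(y_1)\cdots d\mu(y_n),
\]
where the first coordinate is integrated first. We regard $G^0$ as a single point of mass one. Then $\mu_n$ is a finitely additive probability measure on all subsets of $G^n$. Integration against $\mu_n$ agrees with the iterated integral, since it does so on simple functions. Thus, writing $E_z=\{x\in G:(x,z)\in E\}$ for $z\in G^{n-1}$, we have
\begin{align}
\mu_n(E)&=\int\mu(E_z)\,d\mu_{n-1}(z),\label{first}\\
\mu_n(E)&=\int\mu_{n-1}(\{y:(y,g)\in E\})\,d\mu(g).\label{last}
\end{align}
Neither formula changes the order of integration, and we never do so.

\begin{definition}
A set $E\subseteq G$ is \textbf{large} if $\mu(E)>0$. For $n>1$, a set $E\subseteq G^n$ is \textbf{large} if $\mu(\{g:\{y:(y,g)\in E\}\text{ is large}\})>0$. A property holds for \textbf{many} tuples if it holds on a large set.
\end{definition}

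This is \cite[Definition 2.5]{Bow} with the coordinates listed in reverse. Bowen writes the tuples of Theorem \ref{bowen} as $(x_N,\dots,x_0)$, so in both conventions $x_N$ is the outermost variable and $x_0$ is the innermost.

\begin{lemma}\label{many}
If $n\geq 1$ and $\mu_n(E)>0$, then $E$ is large.
\end{lemma}

\begin{proof}
The integrand in \eqref{last} must be positive on a set of positive measure. Induct on $n$.
\end{proof}

\begin{lemma}\label{blocks}
Let $B_0<\dots<B_N$ be nonempty subsets of $[n]$, and define $\pi:G^n\to G^{N+1}$ by $\pi(y)=(y_{B_0},\dots,y_{B_N})$. Then $\mu_n(\pi^{-1}X)=\mu_{N+1}(X)$ for every $X\subseteq G^{N+1}$.
\end{lemma}

\begin{proof}
Integrate $1_X(y_{B_0},\dots,y_{B_N})$ over $y_1,\dots,y_n$ in turn. When we reach the first variable of $B_i$, the integrand has the form $f(y_{B_i},\dots,y_{B_N})$, and this variable occurs only as the leftmost factor of $y_{B_i}$. By right invariance the result is $\int f(x_i,y_{B_{i+1}},\dots,y_{B_N})\,d\mu(x_i)$, which involves no variable from $B_i$. The other integrations therefore have no effect, and we have integrated $1_X$ over $x_0,\dots,x_N$ in turn.
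\end{proof}

\section{Warm-up: two colors}

This section is motivation and is not used later. Let $c$ be a two-coloring of $G$. Suppose we had $y_1,\dots,y_5$ such that $c(vu)=c(u)$ whenever $u=y_{[s+1,t]}$ and $v=y_{[t+1,t']}$ with $0\le s<t<t'\le5$. Give the edge $\{s<t\}$ of the complete graph on $[0,5]$ the color of $y_{[s+1,t]}$. A monochromatic triangle $s<t<t'$ makes $u,v,uv$ the same color, and $vu$ has this color too.

To see what is needed to build such a sequence, consider its third term. Poincar\'e recurrence and the pigeonhole principle give a positive measure set $E$ of pairs $(y_1,y_2)$ on which $c(y_1)=c(y_2y_1)$, $c(y_2)$ and $c(y_1y_2)$ are constant. The term $g=y_3$ should satisfy
\[
c(y_2gy_1)=c(y_1),\qquad c(gy_1y_2)=c(y_1y_2),\qquad c(gy_2)=c(y_2).
\]
The first two hold if $(gy_1,y_2)\in E$, and the third holds if $(w,gy_2)\in E$ for some $w$. Insisting on $w=y_1$ would mean finding a corner in $E$. But the third equation does not involve $y_1$, so any $w$ will do. The next section exploits this freedom.

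\section{Recurrence of tails}

\begin{definition}
For $E\subseteq G^n$ and $g\in G$, let $E[g]$ be the set of $y\in E$ such that, for each $i\in[n]$, some element of $E$ ends with
\[
(gy_i,y_{i+1},\dots,y_n).
\]
\end{definition}

Clearly $E[g]\subseteq E$, and $E[g]\subseteq E'[g]$ when $E\subseteq E'$. Moreover,
\begin{equation}\label{compose}
E[g][h]\subseteq E[gh].
\end{equation}
Indeed, if $y\in E[g][h]$ and $i\in[n]$, then some element of $E[g]$ ends with $(hy_i,y_{i+1},\dots,y_n)$, and so some element of $E$ ends with $(ghy_i,y_{i+1},\dots,y_n)$.

\begin{lemma}\label{recurrence}
For all $n\ge0$ and $\ep>0$ there is a $\delta=\delta_n(\ep)>0$, independent of $G$ and $\mu$, such that every $E\subseteq G^n$ with $\mu_n(E)\ge\ep$ satisfies
\[
\mu\big(\{g:\mu_n(E[g])\ge\delta\}\big)\ge\delta.
\]
\end{lemma}

\begin{proof}
We induct on $n$. For $n=0$ we have $E[g]=E=G^0$, so $\delta=1$ works. For $n\ge1$ set
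\[
k=\lceil4/\ep\rceil,\qquad\eta_0=\ep/2,\qquad\eta_t=\delta_{n-1}(\eta_{t-1}),\qquad\eta=\min_{0\le t\le k}\eta_t,\qquad\delta=\eta/k^2.
\]
Let $R=\{g:\mu_n(E[g])\ge\delta\}$, and suppose for a contradiction that $\mu(R)<\delta$.

Let $F=\{z\in G^{n-1}:\mu(E_z)\ge\ep/2\}$. By \eqref{first}, $\mu_{n-1}(F)\ge\ep/2$. We claim that
\begin{equation}\label{lift}
z\in F[g]\ \text{ and }\ x\in E_z\cap g^{-1}E_z\quad\Longrightarrow\quad(x,z)\in E[g].
\end{equation}
Both $(x,z)$ and $(gx,z)$ lie in $E$, which handles $i=1$. For $i>1$, the required tail is the end of some $z'\in F$. Since $E_{z'}\neq\emptyset$, it is also the end of an element of $E$. This proves \eqref{lift}.

Starting from $F_0=F$, we choose $g_1,\dots,g_k$ in turn and put $F_t=F_{t-1}[g_t]$, in such a way that
\[
\mu_{n-1}(F_t)\ge\eta_t\qquad\text{and}\qquad g_{[s,t]}\notin R\ \text{ for all }1\le s\le t.
\]
This is possible. By the inductive hypothesis, the first condition holds for a set of $g_t$ of measure at least $\eta$. The second excludes only $t$ left translates of $R$, whose total measure is less than $k\delta\le\eta$.

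For $1\le s\le t\le k$, repeated use of \eqref{compose} gives
\[
F_k\subseteq F_t=F_{s-1}[g_s]\cdots[g_t]\subseteq F_{s-1}[g_{[s,t]}]\subseteq F[g_{[s,t]}].
\]
Now apply Lemma \ref{poincare} to $E_z$ for each $z\in F_k$, and then use \eqref{lift} and \eqref{first}:
\begin{align*}
\eta\le\mu_{n-1}(F_k)&\le\sum_{1\le s\le t\le k}\int 1_{F_k}(z)\,\mu\big(E_z\cap g_{[s,t]}^{-1}E_z\big)\,d\mu_{n-1}(z)\\
&\le\sum_{1\le s\le t\le k}\mu_n\big(E[g_{[s,t]}]\big).
\end{align*}
No $g_{[s,t]}$ lies in $R$, so the last sum is less than $k^2\delta=\eta$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Removing the left factor}

\begin{prop}\label{insensitive}
For all $n\ge0$ and $r\ge1$ there is an $\ep_n=\ep_n(r)>0$, independent of $G$ and $\mu$, with the following property. For every $c:G\to[r]$ there are a set $E\subseteq G^n$ with $\mu_n(E)\ge\ep_n$ and an $r$-coloring $\chi$ of the nonempty subsets of $[n]$ such that
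\begin{equation}\label{chi}
c(y_Iy_J)=\chi(J)\qquad\text{whenever }y\in E,\ \ I,J\subseteq[n]\ \text{ and }\ \emptyset\ne J<I.
\end{equation}
\end{prop}

\begin{proof}
We induct on $n$, the case $n=0$ being vacuous. Suppose $E$ and $\chi$ work for $n$, and let $\delta=\delta_n(\ep_n)$. By Lemma \ref{recurrence} and \eqref{last}, the set
\[
\{y\in G^{n+1}:(y_1,\dots,y_n)\in E[y_{n+1}]\}
\]
has measure at least $\delta^2$. Partition it according to the colors $c(y_J)$ of the $2^n$ products with $n+1\in J$. Some cell $E'$ has measure at least $\ep_{n+1}=\delta^2/r^{2^n}$. For each $J$ containing $n+1$, define $\chi(J)$ to be the value of $c(y_J)$ on $E'$.

We check \eqref{chi} for $y\in E'$. If $n+1\in J$, then $I=\emptyset$ and it holds by definition. If $n+1\notin I\cup J$, it holds because $(y_1,\dots,y_n)\in E$. Finally, suppose $I=I'\cup\{n+1\}$ with $I'\subseteq[n]$, and let $i=\min J$. Some $y'\in E$ ends with $(y_{n+1}y_i,y_{i+1},\dots,y_n)$. Then $y'_{I'}=y_{I'}$ and $y'_J=y_{n+1}y_J$, so
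\[
c(y_Iy_J)=c(y_{I'}\,y_{n+1}\,y_J)=c(y'_{I'}y'_J)=\chi(J).\qedhere
\]
\end{proof}

\subsection{Choosing the color}

\begin{proof}[Proof of Theorem \ref{main}]
By Ramsey's theorem \cite{GRS} there is an $n=n(N,r)$ such that every $r$-coloring of the edges of the complete graph on $[0,n]$ has a monochromatic clique on $N+2$ vertices. Given $c:G\to[r]$, take $E\subseteq G^n$ and $\chi$ from Proposition \ref{insensitive}. Give the edge $\{s<t\}$ the color $\chi([s+1,t])$, and let $t_0<\dots<t_{N+1}$ be a monochromatic clique, of color $\gamma$ say. Put $B_i=[t_i+1,t_{i+1}]$ for $0\le i\le N$, and $C=c^{-1}(\gamma)$.

Let $y\in E$ and $x_i=y_{B_i}$. If $J=[i,j]$ and $J<I$, then $x_Ix_J=y_{I^*}y_{J^*}$, where
\[
J^*=[t_i+1,t_{j+1}]<I^*=\bigcup_{a\in I}B_a.
\]
Hence $c(x_Ix_J)=\chi(J^*)=\gamma$ by \eqref{chi}. In the notation of Lemma \ref{blocks}, the set $X$ of tuples satisfying \eqref{pattern} therefore has $\pi^{-1}X\supseteq E$, and so $\mu_{N+1}(X)\ge\mu_n(E)\ge\ep_n(r)$.
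\end{proof}

This completes the proof of Theorem \ref{main}, and with it that of Theorem \ref{bowen}.

\subsection{More products, and distinctness}\label{sec:more}

We record what the same argument gives towards Question \ref{all orders}. The products $x_Ix_J$ with $\emptyset\neq J<I$ are exactly the cyclic rotations of the increasing products.

\begin{prop}\label{cyclic}
Theorem \ref{main} remains true if $J$ ranges over all nonempty subsets of $[0,N]$. If $G$ is sufficiently non-commutative, then these products $x_Ix_J$ are pairwise distinct outside a $\mu_{N+1}$-null set of tuples.
\end{prop}

\begin{proof}
The finite unions theorem, which follows from Hindman's theorem \cite{Hin} by compactness, gives an $n=n(N,r)$ such that every $r$-coloring of the nonempty subsets of $[n]$ admits nonempty sets $B_0<\dots<B_N$ all of whose nonempty unions have the same color. Apply it to $\chi$ in place of Ramsey's theorem, and argue as above with $J^*=\bigcup_{a\in J}B_a$. This proves the first assertion.

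For the second, note that subgroups of infinite index are null. If $H$ is such a subgroup and $I\ne I'$, then
\begin{equation}\label{generic}
x_{I'}^{-1}x_I\notin H\quad\text{for almost every tuple.}
\end{equation}
Indeed, after we cancel common initial letters, the variable of least index occurs exactly once. For fixed values of the later variables, membership in $H$ confines it to a two-sided translate of $H$.

Now consider the equation $x_Ix_J=x_{I'}x_{J'}$ with $(I,J)\ne(I',J')$. If $I=I'$, apply \eqref{generic} to $J,J'$ with $H=\{1\}$. Otherwise let $i=\min(J\cup J')$. If $i$ lies in only one of $J$ and $J'$, then the later variables determine $x_i$, so the solutions form a null set. If $i$ lies in both, the equation reads $x_i^{-1}gx_i=h$, where $g=x_{I'}^{-1}x_I$ and $h$ depend only on later variables. This confines $x_i$ to a coset of the centralizer of $g$. That centralizer almost always has infinite index, by \eqref{generic} with $H$ the subgroup of elements with finite conjugacy class. So the solutions again form a null set.
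\end{proof}

\section{Questions}

For three variables $(x_0,x_1,x_2)=(x,y,z)$, Proposition \ref{cyclic} controls every product except $xzy$, $yxz$ and $zyx$.

\begin{question}
In a finitely colored, sufficiently non-commutative amenable group, can these three products be given the same color as the other twelve, with all fifteen distinct?
\end{question}

The nested induction in Lemma \ref{recurrence} makes our constant $\ep$ extremely small.

\begin{question}
For $N=1$, does Theorem \ref{main} hold with $\ep\ge\exp(-r^{O(1)})$ for $r\geq 2$?
\end{question}

\begin{thebibliography}{BM07}

\bibitem[Ber00]{Ber} V. Bergelson, \emph{The multifarious Poincar\'e recurrence theorem}, in: Descriptive Set Theory and Dynamical Systems, London Math. Soc. Lecture Note Ser. 277, Cambridge Univ. Press, 2000, 31--57.

\bibitem[BM98]{BM98} V. Bergelson and R. McCutcheon, \emph{Recurrence for semigroup actions and a non-commutative Schur theorem}, in: Topological Dynamics and Applications, Contemp. Math. 215, Amer. Math. Soc., 1998, 205--222.

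\bibitem[BM07]{BM07} V. Bergelson and R. McCutcheon, \emph{Central sets and a non-commutative Roth theorem}, Amer. J. Math. \textbf{129} (2007), 1251--1275.

\bibitem[BT14]{BT} V. Bergelson and T. Tao, \emph{Multiple recurrence in quasirandom groups}, Geom. Funct. Anal. \textbf{24} (2014), 1--48.

\bibitem[Bow24]{Bow} M. Bowen, \emph{Monochromatic non-commuting products}, arXiv:2405.03772 (2024). Numbering refers to the version dated October 2026.

\bibitem[GRS90]{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem[Hin74]{Hin} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem[San19]{San} T. Sanders, \emph{Schur's colouring theorem for noncommuting pairs}, Bull. Aust. Math. Soc. \textbf{100} (2019), 446--452.

\bibitem[She88]{She} S. Shelah, \emph{Primitive recursive bounds for van der Waerden numbers}, J. Amer. Math. Soc. \textbf{1} (1988), 683--697.

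\end{thebibliography}

\end{document}
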